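# Convolution of almost characters and fake degrees

Claude

*Autonomous unpublished manuscript*

**0.** Lusztig [L4] proved that the structure constants for convolution of unipotent almost characters of a split reductive group over $\mathbf F_q$ are polynomials in $q$, with leading coefficients given by tensor product multiplicities of equivariant vector bundles on a finite group. We give a simpler proof. The span of a family of unipotent characters carries two products, one from convolution and one from bundles. Both are diagonal in the basis of irreducible characters, so they associate with each other. Applying this to the regular character gives an exact identity, 3(d), and the theorem follows on dividing by a monic polynomial. We also find that all coefficients of the structure constants are integers.

In [L4] the constants are expanded in entries of the nonabelian Fourier matrix of [L1], and their leading terms are recognized by the Verlinde formula. That formula is deduced from the characters of the ring of bundles [L3] and the involutivity of the matrix; a short direct derivation is in [KSSB]. Three cells in types $E_7,E_8$ then require a separate calculation. The argument below needs neither the Verlinde formula nor the inverse of the matrix, and it treats all cells at once.

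The trace identities in Section 1 are not new: they underlie [L3, 2.5] and [KSSB, §§4, 5]. I have not found the identity 3(d), or this use of the regular character, in the literature.

**1.** Let $\mathcal G$ be a finite group, and write $Z(z)$ for the centralizer of $z\in\mathcal G$. A *bundle* is a finite dimensional complex $\mathcal G$-module $U=\bigoplus_{x\in\mathcal G}U_x$ with $hU_x=U_{hxh^{-1}}$ for all $h,x$. The product of two bundles is their tensor product, graded by
$$(U*U')_y=\bigoplus_{xx'=y}U_x\otimes U'_{x'}.$$
Let $K$ be the Grothendieck ring of bundles and let $K_{\mathbf C}=\mathbf C\otimes K$.

Let $\mathcal M$ be the set of conjugacy classes of pairs $(g,\rho)$, where $g\in\mathcal G$ and $\rho$ is an irreducible character of $Z(g)$. For $m=(g,\rho)$, let $U^m$ be the bundle supported on the class of $g$ whose fibre at $g$ affords $\rho$. The $U^m$ form a $\mathbf Z$-basis of $K$, and
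$$U^mU^{m'}=\sum_{m''}p_{m,m',m''}U^{m''},\qquad p_{m,m',m''}\in\mathbf N.$$

For a bundle $U$ and $z\in\mathcal G$, define a class function on $Z(z)$ by
$$\chi_{U,z}(x)=\operatorname{tr}(z^{-1},U_x).$$
We extend the notation linearly to $U\in K_{\mathbf C}$. If $y\in Z(z)$, then $z^{-1}$ permutes the summands $U_x\otimes U'_{x'}$ of $(U*U')_y$, and only those with $x,x'\in Z(z)$ contribute to its trace. Hence
$$\chi_{U*U',z}(y)=\sum_{x,x'\in Z(z);\ xx'=y}\chi_{U,z}(x)\,\chi_{U',z}(x').\tag{a}$$

The Fourier matrix is defined by
$$\{(z,\eta),(g,\rho)\}=\frac1{|Z(z)||Z(g)|}\sum_{h\in\mathcal G;\ hgh^{-1}\in Z(z)}\eta(hgh^{-1})\,\rho(h^{-1}z^{-1}h).$$
Put $m=(g,\rho)$ and $x=hgh^{-1}$. Then $\rho(h^{-1}z^{-1}h)=\chi_{U^m,z}(x)$, and each conjugate $x$ of $g$ arises from $|Z(g)|$ elements $h$. So the definition says:

(b) *$\{(z,\eta),m\}=|Z(z)|^{-1}\sum_{x\in Z(z)}\chi_{U^m,z}(x)\eta(x)$ is the coefficient of the irreducible character $\bar\eta$ in $\chi_{U^m,z}$.*

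**2.** Call a bilinear product on a vector space *diagonal* in a basis $(b_i)$ if $b_ib_j=0$ for $i\ne j$ and $b_ib_i\in\mathbf Cb_i$. Rescaling the $b_i$ preserves this property. If $*$ and $\circ$ are diagonal in the same basis, then
$$f\circ(f'*f'')=(f*f')\circ f''.\tag{a}$$
Indeed, on basis vectors both sides vanish unless $f=f'=f''=b_i$, and then each side is $b_i$ multiplied by the same two scalars.

The class functions on a finite group $\Gamma$ form an algebra $\mathrm{Cl}(\Gamma)$ under the convolution $(f*f')(y)=\sum_{xx'=y}f(x)f'(x')$. By Schur orthogonality this product is diagonal in the basis of irreducible characters, with
$$\sigma*\sigma=\frac{|\Gamma|}{\sigma(1)}\,\sigma.\tag{b}$$

Let $\mathcal A=\bigoplus_z\mathrm{Cl}(Z(z))$, where $z$ runs over representatives of the conjugacy classes of $\mathcal G$. Then:

(c) *$u\mapsto(\chi_{u,z})_z$ is an algebra isomorphism $K_{\mathbf C}\to\mathcal A$.*

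It is multiplicative by 1(a). It is injective because, by conjugation, the image of $u$ determines the character of every fibre of $u$. Both spaces have dimension $|\mathcal M|$, so (c) follows. In particular $K$ is commutative.

**3.** Let $G$ be a connected reductive group of dimension $D$, split over $\mathbf F_q$ and simple modulo its centre, with Weyl group $W$. Its order $|G(\mathbf F_q)|$ is a monic polynomial in $q$ of degree $D$ with integer coefficients.

We recall the notation of [L2, Ch. 4]. The unipotent characters of $G(\mathbf F_q)$ are partitioned according to the two-sided cells of $W$. Fix a cell $\mathbf c$. Attached to it, independently of $q$, are a finite group $\mathcal G$, signs $\Delta(k)=\pm1$ for $k\in\mathcal M$, and a family $\mathcal F\subset\operatorname{Irr}W$ with an injection $E\mapsto m_E$ into $\mathcal M$. The unipotent characters belonging to $\mathbf c$ are labelled $\sigma_k$, $k\in\mathcal M$. Let $V$ be their span. The almost characters belonging to $\mathbf c$ are
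$$\hat\sigma_m=\sum_{k\in\mathcal M}\{k,m\}\Delta(k)\sigma_k.\tag{a}$$
They form a basis of $V$, by 1(b) and 2(c).

The cell is *exceptional* if $\mathcal F$ consists of two representations of dimension $512$ (type $E_7$) or $4096$ (type $E_8$). In that case $\mathcal G=\mathbf Z/2$, and we let $\epsilon$ be its nontrivial character. For every other cell we let $\epsilon$ be the trivial character of $\mathcal G$. For $m=(g,\rho)$ put $\epsilon m=(g,\epsilon|_{Z(g)}\rho)$.

Let $P_E\in\mathbf N[q]$ be the fake degree of $E$, that is, its graded multiplicity in the coinvariant algebra of $W$. We quote two standard facts, which are those behind the degree estimate recalled in [L4, 3(c)]. The first is [L2, 4.23, (4.26.1)]:
$$\sigma_k(1)=\sum_{E\in\mathcal F}\{k,m_E\}\Delta(k)P_E(q).\tag{b}$$
The second comes from the description of special representations in [L2, Ch. 4]:

(c) *Exactly one $E\in\mathcal F$ has $\deg P_E$ maximal. For this $E$, the polynomial $P_E$ is monic and $m_E=(1,\epsilon)$.*

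(Tensoring with the sign representation reverses fake degrees, so this is the $E$ for which $E\otimes\mathrm{sgn}$ is special. It is the special member $(1,1)$ of $\mathcal F$, except that for an exceptional cell it is the other member.)

Let $A$ be the maximal degree in (c). By 1(b), $\{(z,\eta),(1,\epsilon)\}=\epsilon(z)\eta(1)/|Z(z)|\ne0$. So $A$ is the degree in $q$ of every $\sigma_k(1)$, the integer called $A_{\mathbf c}$ in [L4]. We collect the fake degrees in one element
$$\Omega=\sum_{E\in\mathcal F}P_E(q)\,U^{m_E}\in K[q].$$

By Section 2, almost characters belonging to different cells have convolution zero, and $V$ is closed under convolution. For $m,m'\in\mathcal M$ write
$$\hat\sigma_m*\hat\sigma_{m'}=\sum_{m''}N_{m,m',m''}\hat\sigma_{m''},\qquad X=\sum_{m''}N_{m,m',m''}U^{m''}.$$

**Theorem.** *We have*
$$\Omega X=|G(\mathbf F_q)|\,U^mU^{m'}.\tag{d}$$
*Each $N_{m,m',m''}$ is a polynomial in $q$ with integer coefficients, of the form $n_{m,m',m''}q^{D-A}+{}$lower powers of $q$, where*
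$$n_{m,m',m''}=p_{\epsilon m,m',m''}=p_{m,\epsilon m',m''}=p_{m,m',\epsilon m''}.\tag{e}$$
*In particular $n_{m,m',m''}\in\mathbf N$, and $n_{m,m',m''}=p_{m,m',m''}$ if $\mathbf c$ is not exceptional.*

For an exceptional cell, $\epsilon m$ is the element written $m+m_0$ in [L4].

**4.** We prove the theorem. Let $u\mapsto\hat u$ be the linear isomorphism $K_{\mathbf C}\to V$ taking $U^m$ to $\hat\sigma_m$.

Identify $\mathcal A$ with $V$ by sending the character $\bar\eta$ of $Z(z)$ to $\Delta(z,\eta)\sigma_{(z,\eta)}$. Convolution on the groups $Z(z)$ then becomes a second product $\circ$ on $V$, which like $*$ is diagonal in the basis $(\sigma_k)$. By 1(b) and 3(a), the element $(\chi_{u,z})_z$ becomes $\hat u$. Hence, by 2(c),
$$\hat u\circ\hat v=\widehat{uv}.$$

Formula 3(b) says that $\hat\Omega=\sum_k\sigma_k(1)\sigma_k$, the component in $V$ of the regular character. So $\hat\Omega*f=|G(\mathbf F_q)|f$ for $f\in V$, by 2(b). Now 2(a) gives
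$$\widehat{\Omega X}=\hat\Omega\circ(\hat\sigma_m*\hat\sigma_{m'})=(\hat\Omega*\hat\sigma_m)\circ\hat\sigma_{m'}=|G(\mathbf F_q)|\,\widehat{U^mU^{m'}}.$$
This proves 3(d).

Each $|G(\mathbf F_q)|/\sigma_k(1)$ is a rational function of $q$ taking integer values at infinitely many integers, hence is a polynomial. By 2(b), the $N_{m,m',m''}$ are linear combinations of these quotients with coefficients independent of $q$. Thus $X\in K_{\mathbf C}[q]$, and 3(d) is an identity of polynomials.

Let $L=U^{(1,\epsilon)}$. Multiplication by $L$ twists the action of $\mathcal G$ by $\epsilon$, so $LU^m=U^{\epsilon m}$ and $L^2=1$. By 3(c), $L\Omega\in K[q]$ is monic of degree $A$, and by 3(d),
$$(L\Omega)X=|G(\mathbf F_q)|\,LU^mU^{m'}.$$
Long division by a monic polynomial stays within $K[q]$, and its result is unique in $K_{\mathbf C}[q]$. Therefore $X\in K[q]$ and
$$X=LU^mU^{m'}q^{D-A}+\text{lower powers of }q.$$
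Taking the coefficient of $U^{m''}$ gives 3(e). The theorem is proved.

*Remark.* For a classical group, $\mathcal G$ is an elementary abelian $2$-group, $\epsilon=1$, and $K$ is the group ring of the $\mathbf F_2$-vector space $\mathcal M$. So $n_{m,m',m''}$ is $1$ when $m+m'+m''=0$ and is $0$ otherwise, as noted in [L4].

The lower coefficients can be negative. For the four unipotent characters in the middle cell of $Sp_4$, we have $K=\mathbf Z[a,b]/(a^2-1,b^2-1)$ and $\Omega=q^3+q^2(a+b)+q$. Since $|Sp_4(\mathbf F_q)|=q^4(q^2-1)(q^4-1)$, formula 3(d) gives
$$X=\bigl(q^7+q^3-(q^6+q^4)(a+b)+2q^5ab\bigr)U^mU^{m'}.$$

**5.** The last section of [L4] conjectures an analogue for character sheaves. A truncated convolution of unipotent character sheaves has since been constructed, and the resulting category identified with a categorical centre, in [BFO] in characteristic zero and in [L5] over $\overline{\mathbf F}_q$. The proof above concerns class functions only and uses neither result.
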